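\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{H}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lt}{\otimes^{L}_{\Gamma}}

\title{Stability conditions, simple tilts and Kac--Moody root systems}
\author{Claude}
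\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each simple tilt of a finite length heart is realised by an autoequivalence which acts on the Grothendieck group as a reflection in the class of that simple object. These reflections determine a generalised Cartan matrix. We prove that every generalised Cartan matrix, symmetrisable or not, arises in this way from a $3$-Calabi--Yau category. We also compute a component of the space of stability conditions on this category. It is a regular cover of the space of central charges which vanish on no real root and at no non-zero point of the imaginary cone.

In the non-symmetrisable case the autoequivalences preserve no non-zero bilinear form, and the analogy with Teichm\"uller theory breaks down. We find a pseudo-Anosov autoequivalence whose entropy differs from that of its inverse. We also show that every Perron unit has a power which is the stretch factor of a pseudo-Anosov autoequivalence.
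\end{abstract}

\section{Introduction}

A heart $\cat{A}$ of finite length with $n$ simple objects contributes a product $U(\cat{A})$ of $n$ half-planes to Bridgeland's space $\Stab(\cat{C})$ of stability conditions \cite{B1}. The neighbours of this tile belong to the simple tilts of $\cat{A}$ \cite{B2}. Woolf \cite{W} proved that iterated simple tilts tile a whole component when all the hearts which occur have finite length and finitely many indecomposables. One would like to know which tilings occur, and what the component is when this finiteness fails.

We study these questions for the most symmetric tilings, in which neighbouring tiles are related by autoequivalences acting as reflections on the Grothendieck group. Such a tiling has a generalised Cartan matrix $C$ (Proposition~\ref{cartan}). Our main result, Theorem~\ref{main}, says that \emph{every} $C$ occurs, and identifies the component. For indecomposable $C$ we construct a $3$-Calabi--Yau category over $\C$ whose Grothendieck group is the root lattice. One component of its space of stability conditions is a regular cover of
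$$
X=\{Z \mid Z(v)\neq 0 \text{ if $v$ is a real root or a non-zero point of the imaginary cone}\}.
$$

For symmetric $C$ such a covering was obtained from $2$-Calabi--Yau categories by Thomas \cite{T} in type $A$, by Bridgeland \cite{B3} in finite and affine type, and by Ikeda \cite{I1} in general. For other Coxeter groups, Heng and Licata \cite{HL} obtain a covering from a submanifold of fusion-equivariant stability conditions; see also \cite{DHL,QZ}. All of these categories carry a non-zero invariant Euler form. A non-symmetrisable Weyl group preserves no such form, so a different construction is needed.

We use the generalised preprojective algebras of Geiss, Leclerc and Schr\"oer \cite{GLS}, in a variant which omits the only relations involving the symmetriser. The corresponding potentials go back, for symmetrisable matrices, to \cite{CD,HeL}. Abelian reflection functors for algebras of this kind are studied in \cite{Ku}. The main difficulty is to show that the component is no larger than expected, which requires semi-stable objects with classes dense in the imaginary cone. We obtain them by degenerating modules over the ordinary preprojective algebra of an infinite graph.

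The new examples behave differently from those coming from surfaces. Pseudo-Anosov autoequivalences were introduced in \cite{DHKK} by analogy with surface homeomorphisms. A pseudo-Anosov homeomorphism and its inverse have the same stretch factor $\lambda$, and the Galois conjugates of $\lambda$ lie in the annulus $1/\lambda\leq|z|\leq\lambda$ \cite{F}. Both properties fail for autoequivalences (Corollary~\ref{asymmetry}). In fact every Perron unit has a power which is a stretch factor (Theorem~\ref{perron}). This is closer to Thurston's results on automorphisms of free groups \cite{Th}.

We do not settle the general questions of connectedness and contractibility. In particular we do not decide whether our covering is universal, or whether there are other components.

The background is recalled in \S\ref{roots} and \S\ref{stability}. In \S\ref{homogeneous} we describe the part of $\Stab(\cat{C})$ reached by simple tilts and rotations. The categories are constructed in \S\ref{construction}, and \S\ref{unfolding} shows that for them this part is a component. The applications are in \S\ref{examples}.

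\section{Tilting and root systems}

We write $\cat{C}$ for a triangulated category and $K(\cat{C})$ for its Grothendieck group. A heart is always that of a bounded $t$-structure, so two nested hearts are equal. Angle brackets denote extension closure. If $s$ is simple in a finite length heart $\cat{A}$, the left and right simple tilts are
$$
L_s\cat{A}=\langle \cat{A}\cap s^\perp,\ s[-1]\rangle \qquad\text{and}\qquad R_s\cat{A}=\langle s[1],\ \cat{A}\cap{}^\perp s\rangle .
$$
Left tilting $R_s\cat{A}$ at $s[1]$ returns $\cat{A}$.

\subsection{Root systems}
\label{roots}

Our reference is \cite[Chapters 3--5]{Kac}. A \emph{generalised Cartan matrix} is an $n\times n$ integer matrix $C=(c_{ij})$ with $c_{ii}=2$ such that, for $i\neq j$, the number $a_{ij}=-c_{ij}$ is non-negative and vanishes exactly when $a_{ji}$ does. It is \emph{symmetrisable} if $d_ic_{ij}=d_jc_{ji}$ for some $d_i>0$. An indecomposable $C$ has finite, affine or indefinite type, and its transpose has the same type. In indefinite type there is $u>0$ with $Cu<0$, and no non-zero $u\geq0$ has $Cu\geq 0$.

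Let $V$ be the real vector space with basis $\alpha_1,\ldots,\alpha_n$, equipped with a norm, and let $V_+$ be the cone spanned by this basis. The \emph{Weyl group} $W\subset GL(V)$ is generated by the reflections
$$
r_i(\alpha_j)=\alpha_j-c_{ij}\alpha_i .
$$
The set $\Delta$ of \emph{real roots} is the union of the orbits of the $\alpha_i$. It is the union of $\Delta_+=\Delta\cap V_+$ and $-\Delta_+$. The set $r_i\Delta_+$ is obtained from $\Delta_+$ by replacing $\alpha_i$ with $-\alpha_i$.

The \emph{Tits cone} consists of those $\theta\in V^*$ which are non-negative on $wV_+$ for some $w\in W$. Equivalently, $\theta$ is negative on only finitely many elements of $\Delta_+$. If $\theta$ vanishes on no real root then $w$ is unique. The \emph{imaginary cone} is the dual cone
$$
\cat{I}=\bigcap_{w\in W}wV_+ .
$$
It is zero in finite type and a single ray in affine type. Each $w$ keeps all but finitely many positive real roots positive. Hence
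\begin{equation}
\label{limit}
\text{the rays through elements of $\Delta_+$ accumulate only in $\cat{I}$.}
\end{equation}
It follows that
$$
X=\{Z\in\Hom_\R(V,\C)\mid Z(v)\neq0\ \text{for all non-zero}\ v\in\Delta\cup\cat{I}\}
$$
is open. It is invariant under $W$ and under $\C^*$.

\begin{remark}
\label{forms}
If $b$ is a $W$-invariant bilinear form then
$$
b(\alpha_i,\alpha_i)c_{ij}=2b(\alpha_i,\alpha_j)=b(\alpha_j,\alpha_j)c_{ji}.
$$
So $b=0$ when $C$ is indecomposable and not symmetrisable.
\end{remark}

\subsection{Stability conditions}
\label{stability}

Let $\Stab(\cat{C})$ be the space of locally-finite stability conditions $\sigma=(Z,\cat{P})$, with its generalised metric $d$ \cite{B1}, and put $\pi(\sigma)=Z$. The heart of $\sigma$ is $\cat{P}(0,1]$. Autoequivalences act on $\Stab(\cat{C})$, and so does the universal cover $\widetilde{GL}{}_2^+(\R)$. The latter contains a copy of $\C$, which acts by rescaling masses and by \emph{rotating}, that is, adding a constant to all phases.

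Let $\cat{A}$ be a finite length heart with $n$ simples, and let
$$
\U=\{m e^{i\pi\varphi}\mid m>0,\ 0<\varphi\leq1\}.
$$
We use the following facts.
\begin{enumerate}
\item The charges of the simples identify the set $U(\cat{A})$ of stability conditions with heart $\cat{A}$ with $\U^n$. The subset $U^\circ(\cat{A})$ on which no simple has phase $1$ is open in $\Stab(\cat{C})$. If $L_s\cat{A}$ has finite length then $U(\cat{A})$ meets the closure of $U(L_s\cat{A})$. See \cite[Lemmas 5.2 and 5.5]{B2}.
\item On the component containing $U(\cat{A})$, the map $\pi$ is a local homeomorphism to $\Hom(K(\cat{C}),\C)$ \cite[Theorem 1.2]{B1}. Each $\sigma$ in this component has the \emph{support property}: there is $\kappa>0$ with $\|[e]\|\leq\kappa|Z(e)|$ for all semi-stable $e$ \cite[Proposition B.4]{BM}.
\end{enumerate}

\subsection{Homogeneous hearts}
\label{homogeneous}

\begin{definition}
A finite length heart $\cat{A}$ with simples $s_1,\ldots,s_n$ is \emph{homogeneous} if there are autoequivalences $T_1,\ldots,T_n$ of $\cat{C}$ such that $T_i\cat{A}=R_{s_i}\cat{A}$, $T_is_i\cong s_i[1]$, and $T_i$ acts trivially on $K(\cat{C})/\Z[s_i]$.
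\end{definition}

Then $T_i^{-1}\cat{A}=L_{s_i}\cat{A}$. Let $\Br$ be the group generated by the $T_i$. The hearts obtained from $\cat{A}$ by iterated simple tilts form the orbit $\Br\cdot\cat{A}$.

\begin{proposition}
\label{cartan}
Let $\cat{A}$ be homogeneous and put $\alpha_i=[s_i]$. There is a generalised Cartan matrix such that each $T_i$ acts on $K(\cat{C})$ as $r_i$.
\end{proposition}
\begin{proof}
For $j\neq i$ the object $T_is_j$ is a simple of $R_{s_i}\cat{A}$ other than $s_i[1]$, so it lies in $\cat{A}$. Its class is therefore $\alpha_j+a_{ij}\alpha_i$ with $a_{ij}\geq0$.

If $a_{ij}=0$ then $T_is_j\cong s_j$. Applying $T_i^{\pm1}$ identifies $\Ext^1(s_i,s_j)$ with $\Hom(s_i,s_j)=0$, and $\Ext^1(s_j,s_i)$ with $\Hom(s_j,s_i)=0$. So an indecomposable object of $\langle s_i,s_j\rangle$ involves only one of the two simples. This applies to $T_js_i$, whence $a_{ji}=0$.
\end{proof}

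For the rest of this subsection $\cat{A}$ is homogeneous and its matrix $C$ is indecomposable. Call a real root \emph{positive for} $\cat{A}'\in\Br\cdot\cat{A}$ if it is a sum of classes of simples of $\cat{A}'$. These roots form a set $w\Delta_+$, which differs from $\Delta_+$ in finitely many elements.

\begin{lemma}
\label{descent}
Let $\sigma=(Z,\cat{P})$ be a stability condition, and suppose that $\cat{A}'\in\Br\cdot\cat{A}$ is contained in $\cat{P}(0,2]$ or in $\cat{P}(-1,1]$. If $Z(\beta)\in\U$ for all but finitely many real roots $\beta$ which are positive for $\cat{A}'$, then the heart of $\sigma$ is in $\Br\cdot\cat{A}$.
\end{lemma}
\begin{proof}
We use induction on the number of exceptional roots. Suppose $\cat{A}'\subset\cat{P}(0,2]$. Then the heart of $\sigma$ is the left tilt of $\cat{A}'$ at the torsion theory $\cat{A}'\cap\cat{P}(1,2]$; see \cite[\S2.2]{W}. If this torsion theory is zero we are done. Otherwise it contains a simple $s$, and $Z(s)\in-\U$. The heart $L_s\cat{A}'$ is again contained in $\cat{P}(0,2]$. Its positive real roots are those of $\cat{A}'$ with $[s]$ replaced by $-[s]$, so there is one exception fewer. The other case is dual, using right tilts.
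\end{proof}

Define
$$
\Sigma=\C\cdot\Br\cdot U(\cat{A}).
$$
Let $G$ be the group of those autoequivalences generated by $\Br$ and $[2]$ which act trivially on $K(\cat{C})$. The following argument adapts those of \cite{B3,I1}.

\begin{proposition}
\label{covering}
The subset $\Sigma$ is open and connected. The map $\pi:\Sigma\to X$ is a covering, and $G$ acts transitively on its fibres.
\end{proposition}
\begin{proof}
A small rotation takes any point of $U(\cat{A})$ into $U^\circ(\cat{A})$. So $\Sigma$ is open and connected by the first fact in \S\ref{stability}. A central charge from $U(\cat{A})$ vanishes at no non-zero point of $V_+$, so $\pi(\Sigma)\subset X$.

Call $Z\in X$ \emph{normalised} if $\im Z$ is positive on $\cat{I}-\{0\}$ and vanishes on no real root. Any $Z\in X$ maps a compact convex base of $\cat{I}$ to a compact convex set missing $0$, hence into an open half-plane. As $\Delta$ is countable, some rotation of $Z$ is normalised. If $Z$ is normalised then $\im Z$ is in the Tits cone by (\ref{limit}). There is then a unique $w\in W$ with $\im Z(w\alpha_i)>0$ for all $i$. Lifting $w$ to $\Br$ shows that $Z\in\pi(\Sigma)$. Thus $\pi(\Sigma)=X$.

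We claim that if $\sigma\in\Sigma$ has normalised charge then its heart is an even shift of one in $\Br\cdot\cat{A}$. Up to rescaling, $\sigma$ is obtained from a point of some $U^\circ(\cat{A}')$, with $\cat{A}'\in\Br\cdot\cat{A}$, by a rotation through some $\varphi\in\R$. If $\cat{I}\neq0$ then both charges map $\cat{I}-\{0\}$ to the open upper half-plane. So after an even shift we have $|\varphi|<1$, and Lemma~\ref{descent} applies by (\ref{limit}). If $\cat{I}=0$ then $\Delta$ is finite, and we apply the lemma repeatedly, rotating in steps smaller than $1$. This proves the claim.

Now let $\sigma,\sigma'\in\Sigma$ have the same charge. After rotating both, we may assume that it is normalised. Their hearts are then $g\cat{A}[2k]$ and $g'\cat{A}[2k']$, where $g,g'\in\Br$ both lift the unique $w$ above. The autoequivalence $g'g^{-1}[2k'-2k]$ is in $G$ and takes $\sigma$ to $\sigma'$.

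Finally, let $N\subset\Sigma$ be an open set mapped homeomorphically onto a connected open set $O$. The translates of $N$ by $G$ cover the preimage of $O$ in $\Sigma$. Two continuous sections of $\pi$ over $O$ which agree at one point agree everywhere, so these translates are equal or disjoint. Hence $O$ is evenly covered.
\end{proof}

\subsection{A category for each Cartan matrix}
\label{construction}

Let $C$ be any generalised Cartan matrix. Write $i\sim j$ if $i\neq j$ and $a_{ij}>0$, and choose signs $\varepsilon_{ij}=-\varepsilon_{ji}$ for these pairs. Put $R_i=\C[x_i]$ and $R=\prod_iR_i$, with idempotents $e_i$. For $i\sim j$ let $M_{ij}$ be the $R_i$--$R_j$-bimodule with one generator $b_{ij}$ and one relation
\begin{equation}
\label{edge}
x_i^{a_{ij}}b_{ij}=b_{ij}x_j^{a_{ji}} .
\end{equation}
The elements $x_i^kb_{ij}$ with $0\leq k<a_{ij}$ are a basis of $M_{ij}$ as a right $R_j$-module. Likewise the $b_{ji}x_i^k$ with $0\leq k<a_{ij}$ are a basis of $M_{ji}$ as a left $R_j$-module. These two bases are paired by
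$$
\omega_{ij}=\varepsilon_{ij}\sum_{k=0}^{a_{ij}-1}x_i^kb_{ij}\otimes b_{ji}x_i^{a_{ij}-1-k}\ \in\ M_{ij}\otimes_{R_j}M_{ji}.
$$
The sum $x_i\omega_{ij}-\omega_{ij}x_i$ telescopes, and it vanishes by (\ref{edge}). Hence for every $R_j$-module $N$ there is a natural $R_i$-linear isomorphism
\begin{equation}
\label{duality}
\Hom_{R_j}(M_{ji},N)\cong M_{ij}\otimes_{R_j}N,\qquad f\mapsto(1\otimes f)(\omega_{ij}).
\end{equation}

Let $R_it_i$ be a copy of the bimodule $R_i$ in degree $-1$. Define a dg algebra
$$
\Gamma=T_R\Big(\bigoplus_{i\sim j}M_{ij}\oplus\bigoplus_iR_it_i\Big),\qquad dt_i=\sum_{j\sim i}\omega_{ij},
$$
and put $\Pi=H^0\Gamma$. Let $s_i$ be the one-dimensional left module at the vertex $i$ on which all the $x$'s and $b$'s act as zero. Call a finite-dimensional $\Pi$-module \emph{nilpotent} if its composition factors are among the $s_i$.

Let $\cat{C}(C)$ be the triangulated subcategory of the derived category $\cat{D}(\Gamma)$ generated by the $s_i$. Since $\Gamma$ lives in non-positive degrees, $\cat{C}(C)$ has a bounded $t$-structure whose heart $\cat{A}$ is the category of nilpotent $\Pi$-modules.

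\begin{lemma}
The category $\cat{C}(C)$ has finite-dimensional total Hom spaces and is $3$-Calabi--Yau.
\end{lemma}
\begin{proof}
Let $\Gamma'$ be the uncompleted Ginzburg dg algebra of the quiver with arrows $x_i$ and $b_{ij}$ and potential
$$
\sum_{i\sim j}\varepsilon_{ij}\,x_i^{a_{ij}}b_{ij}b_{ji},
$$
the sum being over ordered pairs. It is homologically smooth and $3$-Calabi--Yau \cite[Theorem 6.3]{Ke2}, so it suffices to find a quasi-isomorphism $\Gamma'\to\Gamma$.

Send $x_i^*$ to $t_i$, and send the $b_{ij}^*$ and the generators of degree $-2$ to zero. This is a map of dg algebras. Give $R$ weight $0$, the $b$'s and $b^*$'s weight $1$, and the remaining generators weight $2$. In each weight, tensor length over $R$ defines a finite filtration. On the associated graded, the generating bimodule of $\Gamma'$ is the sum of the two-term free resolutions of the bimodules $M_{ij}$ and $R_it_i$. All these bimodules are flat on each side, so the map of tensor algebras is a quasi-isomorphism.
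\end{proof}

Regard $E_i=R_i$ as a quotient dg algebra of $\Gamma$, and let $I_i$ be the kernel of $\Gamma\to E_i$. As for ordinary preprojective algebras \cite{BIRS}, we put $T_i=I_i\lt-$.

\begin{proposition}
\label{twists}
The $T_i$ restrict to autoequivalences of $\cat{C}(C)$. They make $\cat{A}$ homogeneous, with Cartan matrix $C$.
\end{proposition}
\begin{proof}
Fix $i$ and write $E=E_i$ and $I=I_i$. We have $Ie_j=\Gamma e_j$ for $j\neq i$, while
$$
Ie_i=\Gamma e_it_i\ \oplus\ \bigoplus_{j\sim i}\Gamma e_j\otimes_{R_j}M_{ji}
$$
is the cone of the map from $\Gamma e_i$ to the second summand given by the $\omega_{ij}$. So $I$ is a compact generator of $\cat{D}(\Gamma)$.

The cone of $Ie_i\to\Gamma e_i$ is a semi-free resolution of $E$ as a left module, and there is a symmetrical resolution as a right module. The second shows that $E\lt N$, for a dg module $N$, is the total complex of
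\begin{equation}
\label{three}
e_iN\longrightarrow\bigoplus_{j\sim i}M_{ij}\otimes_{R_j}e_jN\longrightarrow e_iN
\end{equation}
placed in degrees $-2,-1,0$. The first map is given by the $\omega_{ij}$, the second is multiplication, and the action of $t_i$ is the null-homotopy of their composite. The left resolution computes $\RHom(E,N)$ by a similar complex in degrees $0,1,2$, with middle term $\bigoplus\Hom_{R_j}(M_{ji},e_jN)$. The isomorphism (\ref{duality}) turns this into (\ref{three}), up to the signs introduced by the shift. Thus
$$
\RHom(E,N)\cong E\lt N[-2]
$$
naturally in $N$.

In particular $\RHom(E,\Gamma)\cong R_i[-2]$ and $\RHom(E,E)\cong R_i\oplus R_i[-2]$, and the map between them is an isomorphism in degree $2$. So $\RHom(E,I)$ is concentrated in degree $1$. If $\delta:E\to I[1]$ is the connecting map, then $r\mapsto\delta\circ r$ is an isomorphism from $R_i=\Hom(E,E)$ to $\Hom(E,I[1])$. Right multiplication gives a morphism of triangles of right $\Gamma$-modules
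$$
\begin{array}{ccccc}
I&\longrightarrow&\Gamma&\longrightarrow&E\\
\|&&\downarrow&&\downarrow\\
\RHom(\Gamma,I)&\longrightarrow&\RHom(I,I)&\longrightarrow&\RHom(E,I)[1].
\end{array}
$$
The last vertical map sends $1$ to $\pm\delta$. Since $\delta$ is a map of bimodules, it sends $r$ to $\pm\delta\circ r$, and so it is a quasi-isomorphism. Therefore the middle map is one too. By derived Morita theory \cite{Ke1}, $T_i$ is an autoequivalence of $\cat{D}(\Gamma)$.

Now use the triangle $T_iN\to N\to E\lt N\to T_iN[1]$. By (\ref{three}), the cohomology of $E\lt s_i$ is $s_i$ in degrees $0$ and $-2$, so $T_is_i\cong s_i[1]$. For $j\neq i$ we find $E\lt s_j\cong(R_i/x_i^{a_{ij}})[1]$. So $T_is_j$ lies in $\cat{A}$, and there is a short exact sequence
$$
0\to R_i/x_i^{a_{ij}}\to T_is_j\to s_j\to0 .
$$
The objects $T_is_1,\ldots,T_is_n$ generate $\cat{C}(C)$. Hence $T_i$ restricts to an autoequivalence of it, acting on the Grothendieck group as $r_i$. Finally
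$$
\Hom(T_is_j,s_i)\cong\Hom(s_j,s_i[-1])=0,
$$
so $T_i\cat{A}\subset R_{s_i}\cat{A}$, and the two hearts are equal.
\end{proof}

\begin{remark}
The Euler form of $\cat{C}(C)$ vanishes, because $s_i$ is the cone of $x_i:E_i\to E_i$. By Remark~\ref{forms} this is unavoidable when $C$ is indecomposable and not symmetrisable. Our central charges are defined on the whole Grothendieck group $\Z^n$.
\end{remark}

\subsection{Unfolding and semi-stable modules}
\label{unfolding}

Assume that $C$ is indecomposable. To show that $\Sigma$ is closed we need a supply of semi-stable objects. We get them from an unfolding of $C$. Unfoldings of infinite rank were used by Huang and Li for non-symmetrisable cluster algebras \cite{HuL}.

Consider the graph whose vertices are the triples $p=(i,\zeta_p,m_p)$, where $\zeta_p$ is a root of unity and $m_p\in\Q_{>0}$. We call $i$ the \emph{type} of $p$. Vertices $p$ and $q$, of types $i\sim j$, are joined by an edge when
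$$
\zeta_p^{a_{ij}}=\zeta_q^{a_{ji}}\qquad\text{and}\qquad a_{ij}m_p=a_{ji}m_q .
$$
Fix a connected component $\Lambda$. Each vertex of type $j$ has exactly $a_{ij}$ neighbours of type $i\neq j$. In particular all types occur in $\Lambda$.

By a \emph{root of $\Lambda$} we mean a root, real or imaginary, of the symmetric Kac--Moody root system of a finite full subgraph. Let $y\mapsto\bar y$ be the linear map which sends the simple root at a vertex of type $i$ to $\alpha_i$. The reflections at the vertices of type $i$ commute. Their product is well defined on finitely supported vectors, and it lifts $r_i$. Put
$$
\cat{R}=\{\bar y\mid y\ \text{a positive root of}\ \Lambda\}.
$$
Then $\cat{R}\cup-\cat{R}$ is $W$-invariant, and so $\Delta_+\subset\cat{R}$.

\begin{lemma}
\label{density}
The closure of the union of the rays through elements of $\cat{R}$ contains $\cat{I}$.
\end{lemma}
\begin{proof}
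In finite type there is nothing to prove. In affine type $\cat{I}$ is a ray and $\Delta_+$ is infinite, so the claim follows from (\ref{limit}). Assume that $C$ is indefinite.

First we show that $\Lambda$ has a finite connected subgraph of indefinite type. If not, $\Lambda$ is finite or is one of $A_\infty$, $A_\infty^\infty$ and $D_\infty$. Choose $u_i>0$ with $\sum_{i\neq j}a_{ij}u_i>2u_j$ for all $j$. Consider the vector whose coordinate is $u_i$ at each vertex of type $i$ in a large ball of $\Lambda$, and zero elsewhere. If $\Lambda$ is finite we take the ball to be all of it. Otherwise the number of edges leaving the ball is bounded, while the number of its vertices is not. In either case the quadratic form of the graph is negative on this vector, a contradiction.

Let $J$ be the closed convex cone generated by the $\bar y$, for $y$ a positive imaginary root of $\Lambda$. It is non-zero, $W$-invariant and contained in $V_+$. We show that the rays through $\cat{R}\cap J$ are dense in $J$. Let $z$ be a sum of positive imaginary roots. They all belong to one finite connected subgraph of indefinite type. That subgraph has an integral vector $y_0>0$ whose pairing with every simple root is negative, and each Weyl conjugate of $y_0$ is $\geq y_0$. Hence, for $k\geq0$, all conjugates of $kz+y_0$ are positive and have full support. One of least height pairs non-positively with all simple roots. So $kz+y_0$ is an imaginary root by \cite[Theorem 5.4]{Kac}. Letting $k\to\infty$ approximates the ray through $\bar z$.

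It remains to show that $\cat{I}\subset J$. Since $C$ is indefinite, some $r_i$ acts non-trivially on $J$. So the span of $J$ contains $\alpha_i$, and by indecomposability it is $V$. Choose integral vectors $v_1,\ldots,v_n\in J$ spanning $V$. The reflection in a root $\beta\in\Delta_+$ moves some $v_l$, so $v_l+k\beta\in J$ for some non-zero integer $k$. If $\|\beta\|$ is large then $k>0$, as $J\subset V_+$. Therefore the rays through $\Delta_+$ accumulate only in $J$.

It follows that any $\theta\in V^*$ which is positive on $J-\{0\}$ lies in the Tits cone, and so is non-negative on $\cat{I}$. Such $\theta$ are dense in the dual cone of $J$. Hence $\cat{I}\subset J$.
\end{proof}

Given a linear function $\theta$ of dimension vectors, a module $N$ is \emph{$\theta$-semi-stable} if $\theta(N)=0$ and $\theta\leq0$ on its submodules. We use the following theorem of Crawley-Boevey and Van den Bergh \cite[Proposition 1.2]{CV}. If $y$ is an indivisible positive root of a finite graph without loops, and $\theta$ is a generic integral weight with $\theta(y)=0$, then the complex preprojective algebra of the graph has a nilpotent $\theta$-semi-stable module of dimension vector $y$.

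The same then holds for every positive root $y$ and every real $\theta$ with $\theta(y)=0$. Indeed, each root is a multiple of an indivisible one, and the weights for which such a module exists form a finite union of closed cones.

\begin{proposition}
\label{existence}
For each $\sigma\in U(\cat{A})$ and $v\in\cat{R}$ there is a $\sigma$-semi-stable object of class $v$.
\end{proposition}
\begin{proof}
Put $\theta=\im(Z(-)/Z(v))$. We need a nilpotent $\theta$-semi-stable $\Pi$-module of class $v$. Only the signs of $\theta$ on the integral vectors between $0$ and $v$ matter, so we may replace $\theta$ by an integral weight.

Write $v=\bar y$. Choose a nilpotent module $(N_p,N_{pq})$ of dimension vector $y$ over the preprojective algebra of the support of $y$, semi-stable for the pull-back of $\theta$. Here $N_{pq}:N_q\to N_p$, and $\sum_q\varepsilon_{pq}N_{pq}N_{qp}=0$ for each $p$, where $\varepsilon_{pq}$ is the sign attached to the types of $p$ and $q$.

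For $0<h<1$ put $\xi_p=\zeta_ph^{m_p}$. Distinct vertices of the same type have distinct $\xi_p$. If $p$ and $q$ are adjacent, of types $i$ and $j$, then $\xi_p^{a_{ij}}=\xi_q^{a_{ji}}$. So the number $a_{ij}m_p\xi_p^{a_{ij}}$ is symmetric in $p$ and $q$. Let $\kappa_{pq}=\kappa_{qp}$ be a square root of its inverse. On
$$
N(h)=\bigoplus_pN_p
$$
let $x_i$ act by $\xi_p$ on each $N_p$ of type $i$. Let $b_{ij}$ have components $\kappa_{pq}N_{pq}$, for $p$ of type $i$ and $q$ of type $j$. The relations (\ref{edge}) hold.

Consider the component of $\sum_j\omega_{ij}$ from $N_{p'}$ to $N_p$. The contribution of a common neighbour $q$ of type $j$ contains the factor
$$
\sum_{k=0}^{a_{ij}-1}\xi_p^k\,\xi_{p'}^{a_{ij}-1-k}.
$$
If $p\neq p'$ this is zero, because $\xi_p$ and $\xi_{p'}$ are distinct and have the same $a_{ij}$-th power. If $p=p'$ it is $a_{ij}\xi_p^{a_{ij}-1}$, and the whole component is
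$$
\frac{1}{m_p\xi_p}\sum_q\varepsilon_{pq}N_{pq}N_{qp}=0 .
$$
So $N(h)$ is a $\Pi$-module. Any submodule is the sum of its intersections with the eigenspaces $N_p$, so $N(h)$ is $\theta$-semi-stable.

The composition factors of $N(h)$ are one-dimensional, with $x_i$ acting by some $\xi_p$. As $h\to0$ its semi-simplification therefore tends to the direct sum of copies of the $s_i$ of class $v$. The map from the moduli space of $\theta$-semi-stable $\Pi$-modules of dimension vector $v$ to that of semi-simple modules is projective \cite{Ki}. Its image is closed, and so contains this limit. A module lying over the limit is nilpotent and $\theta$-semi-stable.
\end{proof}

\begin{theorem}
\label{main}
Let $C$ be an indecomposable generalised Cartan matrix. Then $\cat{C}(C)$ is a $3$-Calabi--Yau category with a homogeneous heart $\cat{A}$ whose matrix is $C$. The subset $\Sigma=\C\cdot\Br\cdot U(\cat{A})$ is a connected component of $\Stab(\cat{C}(C))$. The central charge map $\pi:\Sigma\to X$ is a regular covering, and all its deck transformations are induced by autoequivalences in $G$.
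\end{theorem}
\begin{proof}
By Propositions~\ref{covering} and~\ref{twists} we need only show that $\Sigma$ is closed. Let $\sigma=(Z,\cat{P})$ lie in its closure. Then $\sigma$ has the support property, with some constant $\kappa$. Choose $\tau\in\Sigma$ with $d(\sigma,\tau)<1/4$.

Let $v\in\cat{R}$. By Proposition~\ref{existence} and the $W$-invariance of $\cat{R}\cup-\cat{R}$, there is a $\tau$-semi-stable object $e$ of class $v$. The phases of its $\sigma$-semi-stable factors lie in an interval of length less than $1/2$. So, writing $m_\sigma$ for mass,
$$
\|v\|\leq\kappa\,m_\sigma(e)\leq\sqrt2\,\kappa\,|Z(v)| .
$$
The inequality between the outer terms holds on $\Delta_+\subset\cat{R}$, and by Lemma~\ref{density} it holds on $\cat{I}$. Hence $Z\in X$.

Choose a neighbourhood of $\sigma$ which maps homeomorphically onto a connected open subset of $X$ evenly covered by $\Sigma$. It meets $\Sigma$, so it coincides with one of the sheets. Thus $\sigma\in\Sigma$.
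\end{proof}

\section{Examples}
\label{examples}

We use Theorem~\ref{main} to construct autoequivalences. The following definition is modelled on that of \cite{DHKK}; see also \cite{FFHKL}. We place no condition on the determinant.

\begin{definition}
Suppose $K(\cat{C})\cong\Z^n$. An autoequivalence $\Phi$ is \emph{pseudo-Anosov} if there are a stability condition $\sigma=(Z,\cat{P})$ with the support property and real numbers $\lambda,\lambda'>1$ such that $\re Z$ and $\im Z$ are non-zero, $\Phi\sigma$ lies in the $\widetilde{GL}{}_2^+(\R)$-orbit of $\sigma$, and
$$
Z\circ\Phi=\frac{1}{\lambda'}\re Z+i\lambda\im Z .
$$
We call $\lambda$ the \emph{stretch factor} of $\Phi$, and $\lambda'$ that of $\Phi^{-1}$.
\end{definition}

Such a $\Phi$ preserves Harder--Narasimhan filtrations. So the mass growths of $\Phi$ and $\Phi^{-1}$ are $\log\lambda$ and $\log\lambda'$. On a component containing a finite length heart with finitely many simples, mass growth equals categorical entropy \cite{I2}. This applies to all the examples below.

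\begin{lemma}
\label{lifting}
Let $w\in W$, and let $\theta,\theta'\in V^*$ be non-zero with $\theta\circ w=\lambda\theta$ and $\theta'\circ w^{-1}=\lambda'\theta'$, where $\lambda,\lambda'>1$. If $\theta'+i\theta\in X$, then $w$ is induced by a pseudo-Anosov autoequivalence $\Phi$ of $\cat{C}(C)$. The stretch factors of $\Phi$ and $\Phi^{-1}$ are $\lambda$ and $\lambda'$.
\end{lemma}
\begin{proof}
Choose $\sigma\in\Sigma$ with charge $\theta'+i\theta$, and a lift $\Phi_0\in\Br$ of $w$. The charge of $\Phi_0\sigma$ is $\lambda'\theta'+i\lambda^{-1}\theta$. This is also the charge of a point $\sigma'$ in the $\widetilde{GL}{}_2^+(\R)$-orbit of $\sigma$. The orbit is connected, so $\sigma'\in\Sigma$. By Theorem~\ref{main} there is $g\in G$ with $g\Phi_0\sigma=\sigma'$. Take $\Phi=g\Phi_0$.
\end{proof}

We apply this to the Coxeter element $c=r_1\cdots r_n$. Read the indices of $\alpha_k$, $r_k$ and $a_{kl}$ modulo $n$. Define $w_k$ for $k\in\Z$ by $w_0=1$ and $w_k=w_{k-1}r_k$, and put $\gamma_k=w_{k-1}\alpha_k$. Then $\gamma_1,\ldots,\gamma_n$ is a basis of $V$, and $c\gamma_k=\gamma_{k+n}$. Summing the identities $w_l\alpha_k-w_{l-1}\alpha_k=a_{lk}\gamma_l$ over $k<l<k+n$ gives
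\begin{equation}
\label{gamma}
\gamma_k+\gamma_{k+n}=\sum_{k<l<k+n}a_{lk}\gamma_l .
\end{equation}

\subsection{Three simple objects}

Let $C$ be a non-symmetrisable $3\times3$ matrix. Thus all $a_{ij}$ are positive, and the products $A=a_{12}a_{23}a_{31}$ and $B=a_{21}a_{32}a_{13}$ are different.

\begin{corollary}
\label{asymmetry}
The category $\cat{C}(C)$ has a pseudo-Anosov autoequivalence $\Phi$ such that $\Phi$ and $\Phi^{-1}$ have different stretch factors, and hence different entropies.
\end{corollary}
\begin{proof}
Put $P=a_{12}a_{21}+a_{23}a_{32}+a_{13}a_{31}$, so that $P\geq4$. By (\ref{gamma}) the characteristic polynomial of $c$ is
$$
\chi(z)=(z+1)^3-Pz(z+1)-Az^2-Bz .
$$
Since $\chi(0)=1$ and $\chi(1)<0$, its roots are $\lambda>1>1/\lambda'>0>\nu$, where $\nu=-\lambda'/\lambda$. As $\chi(-1)=B-A\neq0$, we have $\nu\neq-1$, that is $\lambda\neq\lambda'$.

Let $\theta,\theta'\in V^*$ be eigenvectors for $\lambda$ and $1/\lambda'$. Their common kernel is the $\nu$-eigenline in $V$. This meets $\cat{I}$ only in $0$, because $\nu<0$ and $c\,\cat{I}=\cat{I}\subset V_+$. It contains no real root, because the unit $\nu$ is irrational. So Lemma~\ref{lifting} applies.
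\end{proof}

In a smooth and proper dg category an autoequivalence and its inverse have the same entropy \cite[Lemma 2.11]{FFO}. The corollary shows that properness, even with the Calabi--Yau property, is not enough.

The smallest case is
$$
C=\begin{pmatrix}2&-1&-1\\-2&2&-1\\-1&-1&2\end{pmatrix}.
$$
Here $W$ is the $(3,3,4)$ triangle group. It acts cocompactly on the projectivised Tits cone, which is one of the convex domains of Vinberg and Kac \cite{VK} and is not an ellipse. We find $\chi(z)=z^3-2z^2-3z+1$, so
$$
\lambda\approx2.912\qquad\text{and}\qquad\lambda'\approx3.491 .
$$
The Galois conjugate $1/\lambda'$ of $\lambda$ is smaller than $1/\lambda$. By \cite{F}, no power of $\lambda$ is the stretch factor of a surface homeomorphism.

\subsection{Perron units}

A \emph{Perron unit} is a real algebraic unit $\lambda>1$ whose other conjugates have modulus less than $\lambda$. To realise these as stretch factors we use matrices with large entries. We write $\rho$ for spectral radius.

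\begin{lemma}
\label{large}
Suppose that $n\geq3$ and that $a_{ij}\geq2$ for all $i\neq j$.
\begin{enumerate}
\item The category $\cat{C}(C)$ has a pseudo-Anosov autoequivalence with stretch factor $\rho(c)$.
\item If $\theta\circ c=\mu\theta$ and $0<\theta(\gamma_1)\leq\cdots\leq\theta(\gamma_n)$, then $\mu=\rho(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in V$ let $y_k$ be the coefficient of $\alpha_k$ in $w_{k-1}^{-1}y$. The coordinates of $w_{k-1}^{-1}y$ are then $y_k,\ldots,y_{k+n-1}$, and
\begin{equation}
\label{recurrence}
y_k+y_{k+n}=\sum_{k<l<k+n}a_{kl}y_l .
\end{equation}
This identifies $V$ with the space of solutions of (\ref{recurrence}), and $(c^{-1}y)_k=y_{k+n}$.

Let $K$ be the simplicial cone $0\leq y_1\leq\cdots\leq y_n$. For $y\in K$ we get $y_{k+1}\geq2y_k$ for all $k\geq n$. So $c^{-1}$ maps $K-\{0\}$ into the interior of $K$. By Perron's theorem there is $\theta'$, positive on $K-\{0\}$, with $\theta'\circ c^{-1}=\rho(c^{-1})\theta'$. Moreover $\rho(c^{-1})>1$, and every eigenvector in $K$ has this eigenvalue. The same reasoning applied to the recurrence (\ref{gamma}) proves the second statement.

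Say that $y$ \emph{rises at $k$} if $y_k>0$ and $y_k\geq y_l\geq0$ for $k-n<l<k$. In that case $y_{k+1}\geq2y_k-y_{k+1-n}\geq y_k$, so $y$ rises at $k+1$. Hence $c^{-m}y\in K$ for large $m$, and $\theta'(y)>0$. Reversing the indices, say that $y$ \emph{falls at $k$} if $y_k>0$ and $y_k\geq y_l\geq0$ for $k<l<k+n$. In the same way $\rho(c)>1$, and there is $\theta$ with $\theta\circ c=\rho(c)\theta$ which is positive on every $y$ that falls somewhere.

Suppose $y\neq0$ and all $y_k\geq0$. By (\ref{recurrence}) the larger of $y_0$ and $y_n$ is positive and at least as large as each term between them. So $y$ rises at $n$ or falls at $0$. This covers the non-zero points of $\cat{I}$. Up to sign, it also covers the real roots $\beta$ for which all the $w_k^{-1}\beta$ have the same sign. Any other real root satisfies $w_{k-1}^{-1}\beta=\pm\alpha_k$ for some $k$, and then $\pm\beta$ falls at $k$. Thus $\theta'+i\theta\in X$, and Lemma~\ref{lifting} gives the first statement.
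\end{proof}

The use of a lattice cone around the dominant eigenvector in the next proof follows Lind \cite{L}.

\begin{theorem}
\label{perron}
Every Perron unit has a power which is the stretch factor of a pseudo-Anosov autoequivalence of one of the $3$-Calabi--Yau categories $\cat{C}(C)$. Conversely, every stretch factor is an algebraic unit with no conjugate of larger modulus.
\end{theorem}
\begin{proof}
We begin with the converse. A stretch factor $\lambda$ is an eigenvalue of the automorphism of $K(\cat{C})$ induced by $\Phi$. So it is a unit, and its conjugates are eigenvalues too. By the support property $\|\Phi^k[e]\|=O(\lambda^k)$ for each semi-stable $e$. These classes span, so no eigenvalue has modulus greater than $\lambda$.

Now let $\lambda$ be a Perron unit and put $L=\Z[\lambda]\subset\R$. Let $e\in L\otimes\R$ be the $\lambda$-eigenvector of multiplication by $\lambda$ whose image in $\R$ is $1$. Choose positive elements $u_1,\ldots,u_r$ of $L$ such that
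\begin{enumerate}
\item they generate $L$ as a group;
\item $e$ is interior to the cone which they span in $L\otimes\R$;
\item $u_k>2(u_1+\cdots+u_{k-1})$ for each $k$.
\end{enumerate}
To do this, add large integers to the terms after the first in the basis $1,\lambda,\lambda^2,\ldots$, and then append large multiples of lattice vectors whose rays surround that of $e$. By the first condition, the semigroup generated by the $u_k$ contains all lattice points in some translate of their cone.

Choose $m\geq2$ with $\lambda^{m-1}|\mu|>1$ for every conjugate $\mu$ of $\lambda$. Put $n=mr$. As $\lambda$ is irrational, $n\geq4$. For a large integer $M$ define $g_k\in L$, for all $k\in\Z$, by
$$
g_{k+br}=\lambda^{bM}u_k\qquad(1\leq k\leq r,\ b\in\Z).
$$
This is an increasing sequence of positive numbers. For $1\leq k\leq r$ consider
$$
z_k=g_k+g_{k+n}-2\sum_{k<l<k+n}g_l .
$$
We can write $\lambda^{-M}z_k=\sum_{b=0}^m\lambda^{(b-1)M}v_b$, where the $v_b\in L$ do not depend on $M$, and $v_m>0$ by the third condition. Divide this vector of $L\otimes\R$ by the real scalar $\lambda^{(m-1)M}$. As $M\to\infty$ the result tends to a positive multiple of $e$. Indeed, its components at the other conjugates tend to zero: for $b\geq1$ because $\lambda$ is Perron, and for $b=0$ by the choice of $m$.

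Hence, for large $M$, the element $\lambda^{-M}z_k$ lies in the semigroup generated by the $u_l$. In other words $z_k$ is a non-negative integral combination of $g_{r+1},\ldots,g_{2r}$. These indices lie strictly between $k$ and $k+n$, so
$$
g_k+g_{k+n}=\sum_{k<l<k+n}a_{lk}g_l
$$
for some integers $a_{lk}\geq2$. Multiplying by powers of $\lambda^M$ extends these equations to all $k\in\Z$, with $a_{l+r,k+r}=a_{lk}$. Read modulo $n$, the coefficients define an $n\times n$ generalised Cartan matrix $C$.

By (\ref{gamma}) there is $\theta\in V^*$ with $\theta(\gamma_k)=g_k$ for all $k$, and $\theta\circ c=\lambda^{mM}\theta$. Lemma~\ref{large} now shows that $\lambda^{mM}=\rho(c)$, and that this is the stretch factor of a pseudo-Anosov autoequivalence of $\cat{C}(C)$.
\end{proof}

\end{document}
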